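\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\rep}[1]{\langle #1\rangle}
\newcommand{\val}[1]{\overline{#1}}

\title[Recognisable invariant sets of Collatz maps]{A Cobham-type theorem for $b$-recognisable invariant sets of Collatz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of integers is $b$-recognisable when a finite automaton accepts its representations in base~$b$. A nonempty $b$-recognisable set of positive integers that is closed under the $3x+1$ map and avoids~$1$ would be a machine-checkable refutation of the Collatz conjecture. We consider the following problem: can a divergent orbit be certified by a set of this kind? The answer was known to be negative for ultimately periodic sets. We show that it is negative for every automaton and every base. Indeed, a recognisable invariant set containing a divergent orbit contains every positive integer not divisible by~$3$, and the analogue holds for the $5x+1$ map. This follows from a general theorem: for every generalised Collatz map of relatively prime type, such a set contains an infinite arithmetic progression. As a consequence, the integers whose $3x+1$ orbit reaches~$1$ form a recognisable set if and only if the Collatz conjecture is true.
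\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $b\ge2$. Writing numbers in base $b$ turns a set $S\subseteq\N$ into a language, and $S$ is called \emph{$b$-recognisable} (or $b$-automatic) when a finite automaton accepts this language. By Cobham's theorem \cite{Cob69}, only the ultimately periodic sets have this property in two multiplicatively independent bases. This article proves a statement of the same kind, in which the second base is replaced by a Collatz map.

By a \emph{Collatz map} of modulus $d\ge2$ we mean a map $T:\Z\to\Z$ of the form
\begin{equation}\label{eq:T}
T(x)=\frac{m_ix+r_i}{d}\qquad\text{if }x\equiv i\pmod d,
\end{equation}
where the $r_i$ are integers and the $m_i$ are positive integers coprime with $d$. These are the maps of relatively prime type of Matthews and Watts \cite{MW84}, with positive multipliers. The main examples are, for $q$ odd and $\varepsilon=\pm1$,
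\[
T_{q,\varepsilon}(x)=x/2\quad(x\text{ even}),\qquad\quad T_{q,\varepsilon}(x)=(qx+\varepsilon)/2\quad(x\text{ odd}).
\]
An orbit is \emph{divergent} if it is unbounded. The Collatz conjecture states that every positive orbit of $T_{3,1}$ reaches~$1$, and it is not known whether one of them diverges. Almost all orbits of $T_{5,1}$ are expected to diverge, and it is a classical problem to prove that one of them does (cf.\ \cite{Lag85,Lag10}).

A natural way to control an orbit is to enclose it in an \emph{invariant} set, that is, a set $S$ with $T(S)\subseteq S$. For a $b$-recognisable set, this inclusion is decidable \cite{BHMV94}. Hence an automaton accepting an invariant set of positive integers that avoids~$1$ would be a finite proof that none of its elements ever reaches~$1$. Can a divergent orbit be caught in this way, and what are the recognisable invariant sets? To our knowledge, the first question had been answered only for ultimately periodic sets. We show the following.

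\begin{theorem}\label{t:main}
Let $T$ be a Collatz map of modulus $d$ and let $S\subseteq\N$ be a $b$-recognisable invariant set. If $S$ contains a divergent orbit, then $S$ contains an infinite arithmetic progression.

If $b$ and $d$ are multiplicatively independent, or if $m_i>1$ for all $i$, the conclusion holds as soon as $S$ is infinite.
\end{theorem}

For the classical maps, the conclusion can be made much more precise.

\begin{theorem}\label{t:q}
Let $q$ be an odd prime such that $2$ is a primitive root modulo $q^2$ (for instance, $3$ or $5$), and let $\varepsilon=\pm1$. If $S$ is a $b$-recognisable set of positive integers invariant under $T_{q,\varepsilon}$, then one of the following holds.
\begin{enumerate}
\item[(i)] $S$ contains every positive integer not divisible by $q$.
\item[(ii)] $S$ is finite.
\item[(iii)] $b$ is a power of $2$, $S$ contains finitely many cycles, and there is $J$ such that every orbit in $S$ enters one of them after at most $J$ odd steps.
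\end{enumerate}
In particular, if $S$ contains a divergent orbit or infinitely many cycles, then $1\in S$.
\end{theorem}

\begin{corollary}\label{c:basin}
With $q$ and $\varepsilon$ as above, let $S$ be a nonempty proper subset of the positive integers such that $x\in S\iff T_{q,\varepsilon}(x)\in S$. Then $S$ is not $b$-recognisable for any $b$. In particular, the Collatz conjecture holds if and only if the set of integers whose $T_{3,1}$-orbit reaches $1$ is recognisable in some base.
\end{corollary}

Collatz's original problem asks whether the orbit of $8$ is infinite under the permutation
\[
P(3n)=2n,\qquad P(3n+1)=4n+1,\qquad P(3n+2)=4n+3 .
\]
An invariant set containing $P(8)$ but not $8$ would prove that it is. The next statement shows that no such set is recognisable.

\begin{corollary}\label{c:perm}
Every $b$-recognisable set $S\subseteq\N$ with $P(S)\subseteq S$ is finite or cofinite, and therefore satisfies $P(S)=S$.
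\end{corollary}

These results do not tell whether divergent orbits exist. They show that recognisable invariant sets cannot detect them.

\subsection*{On the hypotheses}
Coprimality cannot be removed from Theorem~\ref{t:main}: the powers of $2$ form a divergent orbit of $x\mapsto2x$. The conclusion cannot be strengthened to ultimate periodicity: the integers $3\cdot2^n$, together with the positive non-multiples of $3$, form an invariant set of $T_{3,1}$. Finally, case (iii) of Theorem~\ref{t:q} does occur. Shallit and Wilson \cite{SW92} proved that the integers which reach $1$ under $T_{3,1}$ within a given number of odd steps form a $2$-recognisable set. Theorem~\ref{t:q} may be read as a converse of their result.

\subsection*{Related work on Collatz maps}
Monks \cite{Mon06} showed that every arithmetic progression meets every connected component of the $3x+1$ graph. Thus an infinite, ultimately periodic invariant set contains~$1$. Bell and Lagarias \cite{BL15} studied the generating functions of backward orbits. For the backward orbit of $1$, they showed that rationality, which amounts to ultimate periodicity, is equivalent to the Collatz conjecture. Theorem~\ref{t:q} and Corollary~\ref{c:basin} extend these two facts from periodic sets to all recognisable sets.

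Regular invariants are a standard tool for proving non-termination, both for rewriting systems \cite{EZ15} and for Turing machines \cite{BB25}. Automated proofs of termination for the $3x+1$ problem are investigated in \cite{YAH23}.

\subsection*{Related work on automatic sequences}
Glasscock, Moreira and Richter \cite{GMR24} prove rigidity results for sets of integers closed under deletion of digits in two independent bases. Our proof depends on the way the loops of an automaton act on residues. Marsault \cite{Mar19} identified the transition group of the automata that test congruences, and recovered its translations by reading one digit forwards and another backwards. Lemma~\ref{l:loops} applies this device to two arbitrary loops. The modulus it produces plays the role of Dekking's height \cite{Dek78}. Lemma~\ref{l:walk} is a remark on the $\alpha\beta$-sets of \cite{Kat79}, and Lemma~\ref{l:gaps} belongs to the classical study of bispecial factors \cite{Cas97} and of linear recurrence \cite{DHS99}.

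\subsection*{Outline}
Section~\ref{s:prel} sets the notation. Section~\ref{s:large} shows that the set $S$ of Theorem~\ref{t:main} has positive upper Banach density. Section~\ref{s:sinks} is independent of $T$. It proves that the factors of a suitable aperiodic arithmetic subsequence of an automatic sequence almost determine its step (Proposition~\ref{p:rigid}). Section~\ref{s:prog} observes that $T$ produces subsequences with the same factors and too many different steps, which gives Theorem~\ref{t:main}. Section~\ref{s:appl} treats the classical maps.

\section{Preliminaries}\label{s:prel}

\subsection{On numeration and automata}
Words are over $\{0,\dots,b-1\}$ and are read most significant digit first. We write $\val w$ for the value of $w$, and $\rep x$ for the representation of $x$ without leading zeros. Appending $w$ acts on integers as the affine map
\[
\alpha_w(x)=b^{|w|}x+\val w,\qquad\text{so that}\qquad\alpha_{uv}=\alpha_v\circ\alpha_u .
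\]
The \emph{block} of level $l$ and index $X\in\N$ is the integer interval $[b^lX,\,b^l(X+1))$.

A \emph{class} is a residue class $C=r+A\Z$, and $A$ is its \emph{modulus}. We factor $A=A^\bullet A^\circ$, where $A^\bullet$ divides a power of $b$ and $A^\circ$ is coprime with $b$.

Let $\M=\R_{>0}/b^{\Z}$. It is a compact group isomorphic to the circle, and we give it its Haar probability measure. The image $[x]\in\M$ of $x>0$ is the \emph{mantissa} of $x$.

Automata are deterministic and complete. A $b$-recognisable set $S$ is accepted by an automaton $\mathcal A$ whose states are all reachable and whose initial state $\iota$ satisfies $\iota\cdot0=\iota$. We denote by $Q$ its state set, by $s(x)$ the state $\iota\cdot\rep x$, and by $\chi$ the indicator function of $S$. The \emph{square} of $\mathcal A$ has state set $Q\times Q$ and reads each digit on both components.

\subsection{On sinks and loops}
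A \emph{loop} at a state $s$ is a nonempty word $w$ with $s\cdot w=s$. A \emph{sink} is a strongly connected component that no transition leaves. By treating the states one after the other, one obtains a word that sends every state into a sink.

\begin{lemma}\label{l:large}
The following are equivalent, and $S$ is called \emph{large} when they hold.
\begin{enumerate}
\item[(i)] $S$ has positive upper Banach density.
\item[(ii)] Every word is a factor of $\rep x$ for some $x\in S$.
\item[(iii)] Some sink of $\mathcal A$ contains a final state.
\end{enumerate}
\end{lemma}

\begin{proof}
If some word is never a factor, the proportion of elements of $S$ in a block of level $l$ tends to $0$ as $l\to\infty$, uniformly in the index. So (i) implies (ii). A word that sends every state into a sink shows that (ii) implies (iii).

Now let $s(X)$ lie in a sink with a final state. Every word of length $l$ can be extended, by fewer than $|Q|$ digits, to a word leading from $s(X)$ to a final state. Thus, for some $e<|Q|$, the block of level $l+e$ and index $X$ contains at least $b^l/|Q|$ elements of $S$. So (iii) implies (i).
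\end{proof}

If $M$ is coprime with $b$, each $\alpha_w$ induces an element of the affine group of $\Z/M\Z$. This group is finite, so some positive power of $w$ \emph{acts trivially} modulo $M$.

\begin{lemma}\label{l:loops}
For every automaton there is an integer $h\ge1$, coprime with $b$, with the following property. Let $M$ be coprime with $b$. There is $\lambda\ge1$ such that, for every state $s$ of a sink and every $n\in\Z$, some loop at $s$ of length $\lambda$ acts modulo $M$ as $x\mapsto x+nh$. The same is then true of every positive multiple of $\lambda$.
\end{lemma}

\begin{proof}
A state $s$ of a sink has a loop starting with $0$ and a loop starting with $1$. Taking powers, we get loops $u\ne v$ of the same length. Put $c_s=\val u-\val v\neq0$ and $h=\big(\prod_s|c_s|\big)^\circ$.

Let $\gamma$ be the order of the affine group of $\Z/M\Z$. The loop $v^{\gamma-1}u$ acts as $\alpha_u\circ\alpha_v^{-1}$, which is the translation by $c_s$. The loops $(v^{\gamma-1}u)^kv^{\gamma(M-k)}$, for $0\le k<M$, have a common length and realise the translations by all multiples of $c_s$. These include the multiples of $h$, because $|c_s|^\bullet$ is invertible modulo $M$. Appending copies of the loop with $k=0$ brings the lengths to any common multiple.
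\end{proof}

\subsection{On Collatz maps}
The numbers $m_i/d$ are the \emph{slopes} of $T$.

\begin{lemma}\label{l:chain}
Let $t$ be a slope of a Collatz map $T$ and let $C$ be a class. There is a rational $t_*>0$ such that, for every $k\ge0$, some iterate of $T$ maps a subclass of $C$ onto a class $D_k$ by an affine bijection of slope $t_*t^k$.
\end{lemma}

\begin{proof}
A class of modulus $dA$ contained in $i+d\Z$ is mapped by $T$, with slope $m_i/d$, onto a class of modulus $m_iA$. Choose a subclass of $C$ of modulus $d^nA$, with $A$ coprime with $d$. Then $T^n$ maps it affinely onto a class $D_0$ whose modulus is coprime with $d$. If $t=m_i/d$, define $D_{k+1}=T\big(D_k\cap(i+d\Z)\big)$. By induction, this is a class whose modulus is coprime with $d$.
\end{proof}

\section{Invariant sets are large}\label{s:large}

Until Corollary~\ref{c:large}, $T$ is any map of the form \eqref{eq:T} with positive $m_i$, not necessarily coprime with $d$, and $S$ is a $b$-recognisable invariant set.

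The map $T$ extends continuously to the $d$-adic integers $\Z_d=\varprojlim\Z/d^k\Z$. For $\xi\in\Z_d$, let $t_k(\xi)$ be the product of the slopes used in the first $k$ steps from $\xi$. We call $\xi$ \emph{wild} if $[t_k(\xi)]$ takes infinitely many values. In that case $T(\xi)$ is wild too.

Let $\Omega\subseteq\Z_d\times\M$ be the set of limits of sequences $(x_n,[x_n])$ with $x_n\in S$ and $x_n\to\infty$. Let $Y$ be its projection to $\M$. Both sets are compact, and the invariance of $S$ gives
\begin{equation}\label{eq:omega}
(\xi,y)\in\Omega\ \Longrightarrow\ \big(T^k(\xi),\,[t_k(\xi)]\,y\big)\in\Omega\qquad(k\ge0).
\end{equation}

\begin{lemma}\label{l:walk}
Let $(y_k)$ be a sequence in $\M$ whose ratios $y_{k+1}/y_k$ lie in a finite set $\Theta$. If it takes infinitely many values, its closure $Z$ is uncountable.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of injective sequences in $Z$ with all consecutive ratios in $\Theta$. It is nonempty, by K\H{o}nig's lemma applied to the graph with edges $y_k\to y_{k+1}$. It is shift-invariant. It is also compact, because the equality of two given terms depends only on finitely many ratios.

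Take a minimal closed invariant subset $\mathcal P_0$ of $\mathcal P$. If $Z$ were countable, the compact set of first terms of elements of $\mathcal P_0$ would have an isolated point $y$. The sequences starting with $y$ would form a nonempty open subset of $\mathcal P_0$. By minimality, each of them would take the value $y$ again, contradicting injectivity.
\end{proof}

\begin{lemma}\label{l:cantor}
There is a countable compact set $Y_0\subseteq\M$ with the following property. If $(\xi,y)\in\Omega$ and $y\notin Y_0$, then $\{\xi\}\times[K]\subseteq\Omega$ for some set of positive reals
\[
K=\Big\{y_0+c\sum_{i\ge1}\epsilon_iB^{-i}\ :\ \epsilon_i\in\{0,1\}\Big\},
\]
where $c\ne0$ is rational and $B>1$ is a power of $b$.
\end{lemma}

\begin{proof}
Call a state \emph{branching} if it has two distinct loops of the same length. Consider the infinite words $a_1a_2\cdots$, with $a_1\ne0$, such that no state $\iota\cdot a_1\cdots a_n$ with $n\ge1$ is branching. They form a compact set. Each of them is ultimately periodic, since its run ends in a component that is a simple cycle. Let $Y_0$ be the set of the corresponding mantissas $[0.a_1a_2\cdots]$.

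Let $(x_n,[x_n])\to(\xi,y)$ with $x_n\in S$, $x_n\to\infty$ and $y\notin Y_0$. After extraction, the words $\rep{x_n}$ converge to an expansion of $y$. Hence we may assume that $\rep{x_n}=pw_n$, where $p$ is nonempty and $\iota\cdot p$ has loops $u\ne v$ of the same length $\ell$.

Let $v_1,v_2,\ldots\in\{u,v\}$. Choose $k_n\ge1$ such that $(v_1\cdots v_n)^{k_n}$ acts trivially modulo $(d^n)^\circ$, and let $x_n'$ be the value of $p(v_1\cdots v_n)^{k_n}w_n$. Then $x_n'\in S$, and $x_n'\equiv x_n$ both modulo $(d^n)^\circ$ and modulo $b^{|w_n|}$. So $x_n'\to\xi$ in $\Z_d$, while $[x_n']\to[0.pv_1v_2\cdots]$. The reals $0.pv_1v_2\cdots$ form a set $K$ as required, with $B=b^\ell$ and $c=(\val u-\val v)b^{-|p|}$.
\end{proof}

\begin{proposition}\label{p:large}
If $\Omega$ contains a point $(\xi,y)$ with $\xi$ wild, then $S$ is large. The set $S$ is also large if $Y=\M$.
\end{proposition}

\begin{proof}
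We first show that $S$ is large under the following condition, which holds if $Y=\M$:
\begin{equation}\label{eq:dense}
\text{the reals $\eta>1$ with $[\eta]\in Y$ are dense modulo $1$.}
\end{equation}
Given a word $w$, choose such an $\eta$ whose fractional part lies strictly between $\val w\,b^{-|w|}$ and $(\val w+1)b^{-|w|}$. There are $x_n\in S$ and $e_n\to\infty$ with $x_nb^{-e_n}\to\eta$. Then $w$ is a factor of $\rep{x_n}$ for large $n$, and Lemma~\ref{l:large} applies.

Now let $\xi$ be wild. By Lemma~\ref{l:walk}, some $[t_k(\xi)]\,y$ lies outside $Y_0$. By \eqref{eq:omega} we may thus assume that $y\notin Y_0$. Let $K$ be given by Lemma~\ref{l:cantor}. By Lemma~\ref{l:walk} again, the closure of the sequence $[t_k(\xi)]$ contains $[\tau]$ for some irrational $\tau>0$. As $Y$ is closed, \eqref{eq:omega} yields $[\tau K]\subseteq Y$.

Choose $\eta\in K$ at random, with independent uniform $\epsilon_i$. For every integer $n\ne0$, the usual product formula (see, e.g., \cite{BFLMR26}) gives
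\[
\big|\mathbb E\exp(2\pi\mathrm i\,nB^N\tau\eta)\big|\le\prod_{j=0}^{N-1}\big|\cos(\pi nc\tau B^j)\big| .
\]
The distance from $nc\tau B^j$ to $\Z$ is never zero, and it is multiplied by $B$ at the next step whenever it is below $1/(2B)$. So it does not tend to $0$, and the product tends to $0$ as $N\to\infty$. By Weyl's criterion, the law of $B^N\tau\eta$ modulo $1$ tends to Lebesgue measure. This proves \eqref{eq:dense}.
\end{proof}

\begin{corollary}\label{c:large}
Under either hypothesis of Theorem~\ref{t:main}, $S$ is large and $T$ has a slope $t$ such that $[t]$ has infinite order in $\M$.
\end{corollary}

\begin{proof}
It suffices to find $(\xi,y)\in\Omega$ with $\xi$ wild. Indeed, if all slopes had finite order, they would generate a finite subgroup of $\M$ and no point would be wild.

Suppose that $[t_k(\xi)]=[t_l(\xi)]$ with $k<l$. Then $m/d^{l-k}\in b^{\Z}$, where $m$ is the product of the $m_i$ used between steps $k$ and $l$. Since $m$ is coprime with $d$, this forces $m=1$, and $b$ and $d$ are multiplicatively dependent. Under the second hypothesis of the theorem, every $\xi$ is therefore wild, and $\Omega$ is nonempty.

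In general, the same computation shows that a point which is not wild eventually uses only the slope $1/d$, so that $t_k(\xi)\to0$. Let $(x_n)$ be a divergent orbit in $S$. It has no repetition, so it tends to infinity, and infinitely many $n$ satisfy $x_{n+k}\ge x_n$ for all $k$. Let $(\xi,y)$ be a limit point of $(x_n,[x_n])$ along these $n$. Then $t_k(\xi)\ge1$ for all $k$, so $\xi$ is wild.
\end{proof}

\section{Structure of the sinks along arithmetic progressions}\label{s:sinks}

This section concerns the automaton $\mathcal A$ only. Let $h$ be given by Lemma~\ref{l:loops} for the square of $\mathcal A$. It also serves for $\mathcal A$, which is the diagonal of its square. In Sections~\ref{s:sinks} and~\ref{s:prog} we assume that
\begin{equation}\label{eq:norm}
b\equiv1\pmod h\qquad\text{and}\qquad s\cdot00=s\cdot0\quad\text{for all }s\in Q .
\end{equation}
This is obtained by reading the digits in groups of $e$, that is, by replacing $b$ with a suitable power $b^e$. Lemma~\ref{l:loops} remains true with the same $h$: a state of a new sink lies in an old sink, and $\lambda$ may be taken divisible by $e$. Neither largeness nor the fact that $[t]$ has infinite order is affected.

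\subsection{Samples}
By \eqref{eq:norm}, we may choose in each sink $\Gamma$ a state $s_\Gamma$ fixed by $0$. Put $s_\Gamma(x)=s_\Gamma\cdot\rep x$, and let $\chi_\Gamma(x)$ be $1$ if this state is final and $0$ otherwise. Then
\begin{equation}\label{eq:copy}
s(X)=s_\Gamma\ \Longrightarrow\ \chi(b^lX+n)=\chi_\Gamma(n)\qquad(0\le n<b^l).
\end{equation}

\begin{definition}
For a class $C=r+A\Z$ with $0\le r<A$, the \emph{sample} $\chi_\Gamma|C$ is the sequence $n\mapsto\chi_\Gamma(r+An)$, $n\in\N$.

A word $e$ has \emph{minimal rank} if $|Q\cdot e|$ is as small as possible. The class $C$ is \emph{deep} if $h$ divides $A$ and $C\subseteq\val e+b^{|e|}\Z$ for some word $e$ of minimal rank.
\end{definition}

A word with a factor of minimal rank has minimal rank. It follows that every class has a deep subclass. Clearly, every subclass of a deep class is deep.

For $M$ coprime with $b$, let $\sigma_{\Gamma,M}$ be the sequence $x\mapsto(s_\Gamma(x),\,x\bmod M)$ and let $V_M$ be its set of values. It is a fixed point of the substitution of length $b$ defined by the transitions $(s,i)\mapsto(s\cdot a,\,bi+a)$. This substitution is primitive on $V_M$. Indeed, $(s_\Gamma,0)$ is fixed by the digit $0$, and it is reachable from all of $V_M$: any word can be completed to a loop at $s_\Gamma$, and a power of that loop acts trivially modulo $M$.

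We use two standard properties of a fixed point of a primitive substitution of constant length \cite{DHS99,Que10}. First, its letters have uniform frequencies, given by the unique stationary law of the Markov chain that reads uniformly random digits. Second, it is \emph{linearly recurrent}: for some integer $R$ and all $n$, every factor of length $Rn$ contains every factor of length $n$.

\begin{lemma}\label{l:samples}
Every sample is uniformly recurrent, and the letter $1$ has a uniform frequency in it, called its \emph{density}. The densities of all samples have a maximum $\delta^*$, attained by some $\chi_\Gamma|C$ where $C$ is deep and has modulus $b^jh$ for some $j$. For every subclass $C'$ of this class $C$, the density of $\chi_\Gamma|C'$ is $\delta^*$.
\end{lemma}

\begin{proof}
Let $C$ have modulus $A$, and let $A^\bullet$ divide $b^j$. The terms of $\chi_\Gamma|C$ that come from the block of level $j$ and index $X$ form a word which depends only on $\sigma_{\Gamma,A^\circ}(X)$. So the sample is an infinite image of $\sigma_{\Gamma,A^\circ}$ under a morphism, and the first assertion follows.

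When a class is split into subclasses of equal modulus, its density is the mean of theirs. To find the maximum, it is thus enough to consider moduli $b^jM$, with $M$ a multiple of $h$ coprime with $b$. Such a class is of the form $\alpha_e(i+M\Z)$ with $|e|=j$. Its density is $M$ times the total frequency, in $\sigma_{\Gamma,M}$, of the letters $(s,i)$ such that $s\cdot e$ is final.

By Lemma~\ref{l:loops}, $V_M$ is the full preimage of $V_h$ under reduction modulo $h$. Each digit maps a fibre of this reduction bijectively onto a fibre. So the uniform lift to $V_M$ of the stationary law on $V_h$ is stationary. Hence the density is that of the class $\alpha_e(i+h\Z)$. It depends only on $\Gamma$, on $i\bmod h$ and on the map $s\mapsto s\cdot e$, so it takes finitely many values.

The maximum is therefore attained at a modulus $b^jh$. By the mean property, all subclasses of a maximising class are maximising. Prescribing further digits to the left of $e$ gives a deep one.
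\end{proof}

\subsection{Comparing two blocks along a class}
Let $\mathcal K$ be the family of sequences obtained from some $\sigma_{\Gamma,h}$ by identifying letters according to an equivalence relation on $Q\times\Z/h\Z$. This family is \emph{finite}. The next lemma shows that it describes the comparison of blocks along any deep class, however large its modulus.

\begin{lemma}\label{l:blocks}
Let $\Gamma$ be a sink and $C$ a deep class. For every large enough $l$ there is $\kappa\in\mathcal K$ such that, for all $X,X'\in\N$ congruent modulo $h$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\kappa(X)=\kappa(X')$.
\item[(ii)] $\chi_\Gamma(b^lX+n)=\chi_\Gamma(b^lX'+n)$ whenever $0\le n<b^l$ and $b^lX+n\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $C=r+A\Z$ and put $C^*=r+A^\bullet h\Z\supseteq C$. Let $e$ witness that $C$ is deep, and fix $j\ge|e|$ such that $A^\bullet$ divides $b^j$. Say that a word $w$ \emph{separates} $s$ and $s'$ if exactly one of $s\cdot w$ and $s'\cdot w$ is final.

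For $l\ge j$, define an equivalence relation on $Q\times\Z/h\Z$ as follows: $(s,i)\sim_l(s',i')$ if $i=i'$ and no word $w$ of length $l$ with $\alpha_w(i)\in C^*$ separates $s$ and $s'$. The condition $\alpha_w(i)\in C^*$ depends only on $i$ modulo $h$.

\begin{claim}\label{cl:pump}
There is $\Lambda\ge1$ with the following property. If $l\ge j$, $(s,i)\not\sim_l(s',i)$ and $X\equiv i\pmod h$, then some word $w'$ of length $l+\Lambda$ separates $s$ and $s'$ and satisfies $\alpha_{w'}(X)\in C$.
\end{claim}

\noindent\emph{Proof of the claim.}
Let $k\ge1$ be a multiple of $|Q|!$ and of the order of the affine group of $\Z/A^\circ\Z$. Let $\lambda$ be given by Lemma~\ref{l:loops} for the square of $\mathcal A$ and $M=A^\circ$. Put $\Lambda=kj+\lambda$.

Take a separating word $w$ of length $l$ with $\alpha_w(X)\in C^*$, and write $w=w_1f$ with $|f|=j$. The word $f$ ends with $e$, so it has minimal rank. Consequently $uf$ permutes $Q\cdot f$ for every word $u$, and $(uf)^k$ fixes this set pointwise. Thus every pair of states of $Q\cdot f$ can be reached from each of its successors, that is, it lies in a sink of the square.

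In particular, for each $n$ there is a loop $v$ of length $\lambda$ at the pair $(s\cdot w_1f^k,\,s'\cdot w_1f^k)$ that acts modulo $A^\circ$ as $x\mapsto x+nh$. Put $w'=w_1f^kvf$. It sends $s$ and $s'$ to the same states as $w$ does, and
\[
\alpha_{w'}(X)\equiv\alpha_w(X)\pmod{A^\bullet},\qquad
\alpha_{w'}(X)\equiv\alpha_w(X)+b^jnh\pmod{A^\circ}.
\]
Since $\alpha_w(X)\equiv r\pmod{A^\bullet h}$, a suitable $n$ gives $\alpha_{w'}(X)\in C$.\hfill$\diamond$

\smallskip
By the claim, $\sim_{l+\Lambda}$ is contained in $\sim_l$. These are relations on a finite set, so they are equal for all large $l$. For such an $l$, let $\kappa$ be the quotient of $\sigma_{\Gamma,h}$ by $\sim_{l+\Lambda}$. At level $l+\Lambda$, (i) implies (ii) because $C\subseteq C^*$. Conversely, if (i) fails, then the two letters are not equivalent under $\sim_l$, and (ii) fails by the claim.
\end{proof}

\subsection{Lengths of maximal repetitions}
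A \emph{match} of shift $p\ge1$ and length $L\ge1$ in a sequence $z$ is a position $x$ such that the equality
\[
z(x+n)=z(x+p+n)
\]
holds for $0<n<L$, and fails for $n=0$ and for $n=L$.

\begin{lemma}\label{l:gaps}
Let $\kappa\in\mathcal K$ be non-periodic.
\begin{enumerate}
\item[(i)] For every $M\ge1$, $\kappa$ has arbitrarily long matches whose shift is a multiple of $M$.
\item[(ii)] The set $E(\kappa)$ of limit points of $[L]$, as $L\to\infty$ among the lengths of the matches of $\kappa$, is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The prefix of length $n$ of $\kappa$ occurs at two positions congruent modulo $M$. Let $p$ be their difference. The indicator sequence of $\{x:\kappa(x)\ne\kappa(x+p)\}$ is uniformly recurrent, is not identically zero, and has $n$ consecutive zeros. So it has a factor $10^{L-1}1$ with $L>n$.

(ii) Let $R$ be a constant of linear recurrence for $\kappa$. A factor with period $p$ has length less than $2Rp$. Otherwise it would contain all factors of length $p+1$, and $\kappa$ would be periodic.

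We bound the number of match lengths in $[b^j,b^{j+1})$, for $j\ge2$. The two compared segments of such a match start in some blocks of level $j+1$, at offsets $n$ and $n'$ respectively. Let $W$ (resp.\ $W'$) be the word read by $\kappa$ on the first (resp.\ second) of these blocks and on the block that follows it. There are at most $|V_h|^4$ possible pairs $(W,W')$. Cut $[0,b^{j+1})$ into $10Rb$ intervals of length $b^j/(10R)$. The \emph{type} of the match consists of $W$, $W'$ and the intervals containing $n$ and $n'$. The number of types is bounded independently of $j$.

Consider two matches of the same type, with offsets $(n_1,n_1')$ and $(n_2,n_2')$. Their interiors in $W$ share at least $b^j-1-b^j/10\ge b^j/2$ consecutive positions $x$, on which
\[
W'(x+n_1'-n_1)=W(x)=W'(x+n_2'-n_2).
\]
Put $p=|(n_1'-n_1)-(n_2'-n_2)|\le b^j/(5R)$. If $p>0$, then $W'$ has a factor with period $p$ and length at least $b^j/2>2Rp$, which is impossible. So $p=0$. The two matches are then the same maximal interval of agreement between $W$ and a shift of $W'$, and they have the same length.

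Thus the representations of the match lengths form a language with a bounded number of words of each length. This language is regular, because the set of match lengths is first-order definable from addition and the automatic sequence $\kappa$ \cite{BHMV94}. A regular language with boundedly many words of each length is a finite union of languages $uv^*w$ \cite{Sha94}. Each of them contributes at most one limit mantissa.
\end{proof}

\subsection{Rigidity of the step}

\begin{proposition}\label{p:rigid}
There is a finite set $E\subseteq\M$, depending only on $\mathcal A$, with the following property. Let $C$ and $C'$ be deep classes of moduli $A$ and $A'$. If the samples $z=\chi_\Gamma|C$ and $z'=\chi_{\Gamma'}|C'$ have the same factors and are not periodic, then $[A'/A]\in E$.
\end{proposition}

\begin{proof}
Let $E$ be the union of the sets $E(\kappa')E(\kappa)^{-1}$ over all non-periodic $\kappa,\kappa'\in\mathcal K$. It is finite by Lemma~\ref{l:gaps}(ii).

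Apply Lemma~\ref{l:blocks} to $(\Gamma',C')$ at a level $l'$ such that $A'^\bullet$ divides $b^{l'}$, and get $\kappa'$. Apply it to $(\Gamma,C)$ at a level $l$ such that $A^\bullet b^{l'}$ divides $b^l$, and get $\kappa$. If $\kappa$ had a period $p$, which we may take divisible by $A^\circ$, then $z$ would have period $b^lp/A$. So $\kappa$ is not periodic, and neither is $\kappa'$.

By Lemma~\ref{l:gaps}(i), $\kappa$ has a match $X$ of arbitrarily large length $L$, whose shift $p$ is a multiple of $A^\circ$. The integer $\pi=b^lp/A$ is then a multiple of $b^{l'}$. Compare $\chi_\Gamma(x)$ with $\chi_\Gamma(x+b^lp)$ for $x\in C$. By Lemma~\ref{l:blocks}, they differ somewhere in each of the blocks of level $l$ and indices $X$ and $X+L$, and nowhere in the blocks in between. The last difference in the first block and the first difference in the last block bound a match of $z$. Its shift is $\pi$, and its length $L_0$ satisfies
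\[
|AL_0-b^lL|<b^l .
\]

Since $z'$ has the same factors as $z$, it also has a match of shift $\pi$ and length $L_0$. In $\chi_{\Gamma'}$, the corresponding shift is $A'\pi=b^{l'}p'$, where $p'$ is a multiple of $h$. By Lemma~\ref{l:blocks} again, when $L$ is large, the two blocks of level $l'$ containing the ends of this match bound a match of $\kappa'$. Its shift is $p'$, and its length $L'$ satisfies
\[
|b^{l'}L'-A'L_0|<b^{l'} .
\]
As $L\to\infty$, the ratio $L'/L$ tends to $b^{l-l'}A'/A$. Passing to a subsequence along which $[L]$ converges, we get $[A'/A]\in E(\kappa')E(\kappa)^{-1}$.
\end{proof}

\begin{remark}
Depth is essential. The paperfolding sequence, whose $n$-th term is determined by the odd part of $n$ modulo $4$, is not periodic and has the same sample along all the classes $5^k\Z$.
\end{remark}

\section{Large invariant sets contain an arithmetic progression}\label{s:prog}

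Together with Corollary~\ref{c:large}, the next statement proves Theorem~\ref{t:main}.

\begin{theorem}\label{t:prog}
Let $T$ be a Collatz map with a slope $t$ such that $[t]$ has infinite order in $\M$. Every large $b$-recognisable invariant set $S$ contains an infinite arithmetic progression.
\end{theorem}

We keep these hypotheses for the whole section. We first find a progression up to a condition on the leading digits, and then remove this condition.

\subsection{A progression with prescribed leading digits}

\begin{proposition}\label{p:window}
There are a class $D$ and an integer $X\ge1$ such that, for all large $l$, every element of $D$ in the block of level $l$ and index $X$ belongs to $S$.
\end{proposition}

\begin{proof}
Let $\delta^*$, $\Gamma$ and $C$ be given by Lemma~\ref{l:samples}. Some sink has a final state, so $\delta^*>0$. Fix $X\ge1$ with $s(X)=s_\Gamma$. Modulo any integer, the sequence $b^{n!}X$ is eventually constant. So we may associate with each class $C'$ the class $\widehat{C'}=C'+b^{n!}X$, for $n$ large. This is a bijection on classes that preserves moduli and inclusions.

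Suppose first that $\delta^*=1$. By uniform recurrence, $\chi_\Gamma|C$ is constantly $1$. The modulus of $C$ is $b^jh$, and by \eqref{eq:norm} the residue of $b^lX$ modulo $b^jh$ is the same for all $l\ge j$. By \eqref{eq:copy}, the class $D=\widehat C$ has the required property.

It remains to exclude $\delta^*<1$. In that case no sample of $\chi_\Gamma$ along a subclass of $C$ is periodic, since a further subclass would have density $1$. Apply Lemma~\ref{l:chain} to $\widehat C$, and fix $k$. There is a subclass $C_k$ of $C$, of modulus $A$ say, such that an iterate of $T$ maps $\widehat{C_k}$ affinely onto a class of modulus $A'=t_*t^kA$. Put $z=\chi_\Gamma|C_k$.

\begin{claim}
There is a sample $z'=\chi_{\Gamma'}|C'$, with $C'$ of modulus $A'$, such that $z$ and $z'$ have arbitrarily long common factors.
\end{claim}

\noindent\emph{Proof of the claim.}
By \eqref{eq:copy}, every prefix of $z$ is read by $\chi$ along consecutive elements of $\widehat{C_k}$, as far out as we wish. Since $S$ is invariant, this prefix is termwise at most the word read by $\chi$ along the images of these elements. The images form a progression of step $A'$.

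A long enough interval contains a block of any given level. From any state, a word of length less than $|Q|$ leads to some $s_{\Gamma'}$. So the range of our progression contains a block whose index $X'$ satisfies $s(X')=s_{\Gamma'}$, and whose level tends to infinity with the length of the prefix. On this block, by \eqref{eq:copy}, the progression reads a prefix of a sample $\chi_{\Gamma'}|C'$, with $C'$ of modulus $A'$.

There are finitely many such samples. Hence one of them, $z'$, has arbitrarily long prefixes that termwise dominate factors of $z$. The density of $z$ is $\delta^*$ and that of $z'$ is at most $\delta^*$. As densities are uniform, a prefix of length $N$ differs from the factor it dominates in $o(N)$ places. Between these places we find arbitrarily long common factors.\hfill$\diamond$

\smallskip
Choose a deep subclass $C''$ of $C'$, of modulus $NA'$. In a common factor of $z$ and $z'$, keep only the positions that correspond to $C''$. The result is a factor of $\chi_{\Gamma'}|C''$ and of one of the $N$ samples of $\chi_\Gamma$ along the subclasses of $C_k$ of modulus $NA$. So one of these $N$ samples has arbitrarily long factors in common with $\chi_{\Gamma'}|C''$. Both are uniformly recurrent, so they have the same factors. They are not periodic, and both classes are deep. Proposition~\ref{p:rigid} gives $[t_*t^k]=[NA'/NA]\in E$.

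This holds for every $k$, whereas $E$ is finite and $[t]$ has infinite order, a contradiction.
\end{proof}

\subsection{Removing the condition on leading digits}
For a class $C$, let $Z(C)\subseteq\M$ be the set of limit points of $[x]$ as $x\to+\infty$ in $C\setminus S$. It is closed. If it is empty, then $S$ contains all large elements of $C$.

\begin{lemma}\label{l:Z}
\leavevmode
\begin{enumerate}
\item[(i)] Up to null sets, there are finitely many sets $Z(C)$.
\item[(ii)] There is a finite set $F\subseteq\M$ that meets every nonempty $Z(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the modulus of $C$.

(i) Let $\mathcal X$ be the set of $X\ge1$ such that $s(X)$ lies in a sink. Let $I_X$ be the image in $\M$ of the open interval $(X,X+1)$. The arcs $I_X$, for $X\in\mathcal X$, cover $\M$ up to a null set, because almost every expansion contains every word.

Let $\Pi(C)\subseteq Q\times\Z/h\Z$ be the set of pairs $(s(X),\,X\bmod h)$, where $X\in\mathcal X$ and $\rep X$ is a prefix of infinitely many positive elements of $C\setminus S$. Let $X'\in\mathcal X$. If its pair is not in $\Pi(C)$, then $I_{X'}$ is disjoint from $Z(C)$. We show that otherwise $I_{X'}\subseteq Z(C)$. Then $\Pi(C)$ determines $Z(C)$ up to a null set, and (i) follows.

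So let $X$ witness that the pair of $X'$ is in $\Pi(C)$. Choose $w$ such that $\alpha_w(X)\in C\setminus S$ and $A^\bullet$ divides $b^{|w|}$. Any word $u$ extends to a loop $uu'$ at $s(X')$ that acts trivially modulo $A^\circ$. By Lemma~\ref{l:loops}, there are arbitrarily long loops $v$ at $s(X')$ that act modulo $A^\circ$ as the translation by $X-X'$. The integers $\alpha_{uu'vw}(X')$ belong to $C\setminus S$, and their representations start with $\rep{X'}u$. Since $u$ is arbitrary, $I_{X'}\subseteq Z(C)$.

(ii) Let $x\in C\setminus S$ be large. Write $\rep x=pvw$, where $p$ is nonempty, $v$ is a loop at $\iota\cdot p$ and $|pv|\le|Q|+1$. As $x$ is large, $A^\bullet$ divides $b^{|w|}$. Let $v^k$ act trivially modulo $A^\circ$, with $k\ge1$. The values of the words $pv^{1+kn}w$ belong to $C\setminus S$, so $[0.pvvv\cdots]\in Z(C)$. There are finitely many possible pairs $(p,v)$.
\end{proof}

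\begin{proof}[Proof of Theorem~\ref{t:prog}]
By Lemma~\ref{l:Z}(i), we may choose a class $C$ for which $Z(C)$ has the least possible measure. By Proposition~\ref{p:window}, this measure is less than $1$. Let $t_*$ and $D_k$ be given by Lemma~\ref{l:chain} for $C$. A preimage of an integer outside $S$ is outside $S$, so
\begin{equation}\label{eq:Z}
Z(D_k)\subseteq[t_*t^k]\,Z(C)\qquad(k\ge0).
\end{equation}
By minimality, these inclusions are equalities up to null sets. By Lemma~\ref{l:Z}(i), two of the sets $Z(D_k)$ coincide up to a null set. Hence $Z(C)$ is invariant, up to a null set, under a rotation of infinite order. Such a rotation is ergodic, so $Z(C)$ is null.

The set $F\,Z(C)^{-1}$ is therefore closed and null. The dense sequence $[t_*t^k]$ has a term outside it. For this $k$, the set $Z(D_k)$ misses $F$ by \eqref{eq:Z}, so it is empty by Lemma~\ref{l:Z}(ii). Thus $S$ contains all large elements of $D_k$.
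\end{proof}

\section{Application to the classical maps}\label{s:appl}

\subsection{The maps $qx\pm1$}
Let $T=T_{q,\varepsilon}$ be as in Theorem~\ref{t:q}. Recall that $2$ is then a primitive root modulo every power of $q$. For the $3x+1$ map, the next lemma is close to the result of \cite{Mon06}.

\begin{lemma}\label{l:spread}
An invariant set $S$ of positive integers that contains an infinite arithmetic progression contains every positive integer $y$ not divisible by $q$.
\end{lemma}

\begin{proof}
By the proof of Lemma~\ref{l:chain}, $S$ contains all large elements of a class $r+q^jM\Z$, with $M$ coprime with $2q$. Let $g_0(x)=x/2$ and $g_1(x)=(qx+\varepsilon)/2$. The same proof shows the following. If $g$ is a composition of these maps in which $g_1$ occurs $n$ times, then $S$ contains all large integers congruent to $g(r)$ modulo $q^{j+n}M$.

Modulo $M$, the compositions of $g_0$ and $g_1$ form a finite group. Since $g_1\circ g_0-g_0\circ g_1=\varepsilon/4$, this group contains the translation by a unit. So it is transitive.

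Let $L$ be the order of $2$ modulo $M$, and choose $e\ge1$ such that $q^e$ does not divide $L$. Modulo $q^e$, the map $g_1^e$ is constant, equal to a unit $\rho$. Choose $k_0$ with $2^{k_0}y\equiv\rho\pmod{q^e}$. By transitivity, there is a composition $g=g_1^e\circ g'$ with $g(r)\equiv2^{k_0}y\pmod M$. Let $n\ge e$ be the number of occurrences of $g_1$ in $g$, and choose $k_1$ with $2^{k_1}y\equiv g(r)\pmod{q^{j+n}}$.

Then $k_1\equiv k_0$ modulo $\varphi(q^e)$, which is a multiple of $\gcd(L,\varphi(q^{j+n}))$. So there are arbitrarily large $k$ with $k\equiv k_0\pmod L$ and $k\equiv k_1\pmod{\varphi(q^{j+n})}$. For such a large $k$ we have $2^ky\in S$, and hence $y\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:q}]
For every $b$, the mantissa $[q/2]$ has infinite order. So if $S$ is large, (i) follows from Theorem~\ref{t:prog} and Lemma~\ref{l:spread}. Suppose that $S$ is infinite and not large. By Corollary~\ref{c:large}, $b$ is a power of $2$. Then $S$ is $2$-recognisable, and we take $b=2$.

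By Proposition~\ref{p:large}, $Y\ne\M$. So some nondegenerate arc $I$ contains the mantissas of only finitely many elements of $S$. As $[q]$ has infinite order, there is $J$ such that, for every $y\in\M$, one of $y,[q]y,\dots,[q]^Jy$ lies in the middle third of $I$.

An even step does not change the mantissa, and an odd step from $x$ multiplies it by $[q+\varepsilon/x]$. Hence, for $N$ large enough, any orbit segment that stays above $N$ and has $J$ odd steps contains a term with mantissa in $I$. For $N$ large, no such segment lies in $S$. So every orbit in $S$ visits $[1,N]$ within $J$ odd steps, and it does so infinitely often. The finitely many elements of $S\cap[1,N]$ thus have ultimately periodic orbits, and (iii) follows after increasing $J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:basin}]
Suppose that $S$ is $b$-recognisable. Every positive orbit contains an odd integer not divisible by $q$. As $S$ is proper, this excludes case (i) of Theorem~\ref{t:q}. It also provides such an integer $y_0\in S$.

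Given $y_n$, choose a large $k$ with $2^ky_n\equiv\varepsilon+q\pmod{q^2}$, and put $y_{n+1}=(2^ky_n-\varepsilon)/q$. This integer is odd, not divisible by $q$, and greater than $y_n$. Moreover $T^k(y_{n+1})=y_n$, so $y_{n+1}\in S$. The orbit of $y_n$ passes through the odd integers $y_n>y_{n-1}>\dots>y_0$. This excludes cases (ii) and (iii).
\end{proof}

\subsection{Collatz's permutation}

\begin{proof}[Proof of Corollary~\ref{c:perm}]
Suppose that $S$ and $\N\setminus S$ are both infinite. The map $P$ is a Collatz map of modulus $3$ with multipliers $2,4,4$. By Theorem~\ref{t:main}, $S$ contains $C\cap\N$ for some class $C$. Write its modulus as $2^\nu3^jM$, with $M$ coprime with $6$.

The set $\N\setminus S$ is invariant under $U=P^{-1}$. The branches of $U$ are $3x/2$, $(3x+1)/4$ and $(3x-1)/4$, on $2\Z$, $1+4\Z$ and $3+4\Z$ respectively. No nonempty product of the slopes of $U$ belongs to $b^{\Z}$, so every point is wild for $U$. By Proposition~\ref{p:large}, which does not require coprimality, $\N\setminus S$ is large. The $U$-orbits of its elements avoid $C$. We reach a contradiction by showing that the integers whose $U$-orbit avoids $C$ have upper Banach density $0$.

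Call \emph{itinerary} the sequence of branches used along a $U$-orbit. The integers whose itinerary starts with a given word form a class, whose modulus is the product of the denominators of the branches in that word.

Fix $c\in C$, put $c'=P^j(c)$, and let $\omega$ be the prefix of length $j+\nu$ of the itinerary of $c'$. If $x\equiv c'\pmod M$ has an itinerary starting with $\omega$, then $U^j(x)-c$ is divisible by $3^jM$ and by $2^\nu$, so $U^j(x)\in C$. Modulo $M$, the compositions of branches form a finite group. It is transitive, because two branches differ by $1/2$. Hence, for every residue $\rho$ modulo $M$, there is a word $\omega_\rho$ such that the orbit of any $x\equiv\rho\pmod M$ whose itinerary starts with $\omega_\rho$ meets $C$. Extend these words to a common length $\ell$.

The residue of $x$ modulo $M$ and its first $n\ell$ branches determine the residue $\rho$ of $U^{n\ell}(x)$ modulo $M$. Among the integers that share these data, a proportion at least $4^{-\ell}$ continue with $\omega_\rho$. So, for every $n$, the integers whose orbit avoids $C$ lie in a periodic set of density at most $(1-4^{-\ell})^n$. This is the desired contradiction.

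Finally, an injective map that sends a finite set into itself permutes it. Applying this to $P$ and $S$, or to $U$ and $\N\setminus S$, gives $P(S)=S$.
\end{proof}

\section{Conclusion and future work}

Theorem~\ref{t:main}, obtained from Corollary~\ref{c:large} and Theorem~\ref{t:prog}, says that a recognisable invariant set of a Collatz map cannot contain a divergent orbit without containing a whole arithmetic progression. For the $3x+1$ and $5x+1$ maps, it then contains $1$, whatever the base and the number of states.

Three extensions seem worth studying. The first is quantitative: we have not tried to bound the modulus of the progression in terms of the number of states. The second is to allow other numeration systems, such as the Fibonacci system, where Lemma~\ref{l:loops} would need a replacement. The third is to allow context-free invariant sets. Our argument does not apply to them, because Lemma~\ref{l:large} fails: the palindromes contain every factor and have density zero.

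\end{document}
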